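\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Sobolev regularity of the hyperbolic radius]{Sobolev regularity of the hyperbolic radius in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract:} The hyperbolic radius of a bounded plane domain has the Sobolev or H\"older regularity of any Lipschitz function comparable to the distance to the boundary. This holds for every order $s>1$ and every exponent $1\le p\le\infty$, with no other assumption on the domain, except for $p=\infty$ and $s=3,4,\dots$, where it is false. In dimension $n\ge3$, under a thickness condition which cannot be dropped, it holds exactly for $s<n+1+1/p$. In these ranges, and for $p<\infty$, the hyperbolic radius of a Lipschitz domain is in $W^{s,p}$ if and only if the boundary is of class $B^{s-1/p}_{p,p}$. The main tool is a scale-invariant pointwise estimate.
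\end{quote}

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge2$, be any bounded domain, and write $d(x)=\operatorname{dist}(x,\pa\Omega)$. The equation
\begin{equation}\label{eq:u}
\Delta u+\tfrac{n-2}{2}|\nabla u|^2=\tfrac n2 e^{2u}
\end{equation}
has a maximal solution $u$ in $\Omega$ \cite{BF,LN}. It is Liouville's equation if $n=2$, and the Loewner--Nirenberg equation for $e^{(n-2)u/2}$ if $n\ge3$. The \emph{hyperbolic radius} $v=e^{-u}$ satisfies
\[
E(v):=|\nabla v|^2-\tfrac2n\,v\Delta v-1=0 .
\]
(Our $v$ is half of the one in \cite{K1}.) Kichenassamy \cite{K1,K2,K3} proved that $v\in C^{2+\alpha}(\overline\Omega)$ when $\Omega$ is of class $C^{2+\alpha}$. We extend this theorem to the Sobolev scale, and to domains whose boundary need not be a manifold.

Fix $s>1$ and $1\le p\le\infty$, and put
\[
\tau=s-1,\qquad k=\lceil\tau\rceil,\qquad \theta_j=\min(1,j/\tau),\qquad B_x=B(x,d(x)/2).
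\]
Let $[g]_{s,p}=\|\nabla^sg\|_{L^p(\Omega)}$ if $s$ is an integer. Otherwise let
\[
[g]_{s,p}^p=\int_\Omega\int_{B_x}\frac{|\nabla^kg(x)-\nabla^kg(y)|^p}{|x-y|^{n+(s-k)p}}\,dy\,dx,
\]
with the usual supremum if $p=\infty$. We denote by $X^{s,p}$ the space of $g\in W^{k,p}(\Omega)$ such that
\[
[g]_{s,p}<\infty\qquad\text{and}\qquad\nabla^{j+1}g\in L^{p\tau/j}(\Omega)\quad(1\le j<k).
\]
The second condition is void if $s\le2$. On a Lipschitz domain, the first one defines the usual space $W^{s,p}(\Omega)$ \cite{Dy}. There, the second one is automatic for Lipschitz functions, by the Gagliardo--Nirenberg inclusion \cite{BM}
\begin{equation}\label{eq:GN}
W^{\tau,p}\cap L^\infty\subset W^{j,p\tau/j}\qquad(1\le j<\tau).
\end{equation}

A \emph{defining function} is a function $\psi$ on $\Omega$ such that $d/M\le\psi\le Md$ and $|\nabla\psi|\le M$ for some $M$. We say that $\Omega$ is \emph{of class $X^{s,p}$} if it has a defining function in $X^{s,p}$.

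\begin{theorem}\label{th:main}
Let $\Omega$ be a bounded domain of class $X^{s,p}$. Then $v\in X^{s,p}$ in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$, unless $p=\infty$ and $s\in\{3,4,\dots\}$;
\item[(ii)] $n\ge3$, $s<n+1+1/p$, and $v/d$ is bounded.
\end{itemize}
The boundedness of $v/d$ is automatic if $(s-1)p\ge n$.
\end{theorem}

When $v/d$ is bounded, $v$ is itself a defining function, so that the converse holds too. For Lipschitz domains, this equivalence takes the following form.

\begin{theorem}\label{th:lip}
Let $\Omega$ be a bounded Lipschitz domain, $1\le p<\infty$ and $s>1$, with $s<n+1+1/p$ if $n\ge3$. Then $v\in W^{s,p}(\Omega)$ if and only if the Lipschitz functions whose graphs describe $\pa\Omega$ are locally in the Besov space $B^{s-1/p}_{p,p}(\RR^{n-1})$.
\end{theorem}

For instance, if $1<p<\infty$, then $v\in W^{2,p}$ if and only if $\pa\Omega$ is of class $W^{2-1/p,p}$. Also, $v\in H^{3/2}(\Omega)$ for every bounded Lipschitz domain.

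Behind these results lies a pointwise bound. Given a defining function $\psi$, we measure its distance to polynomials by
\[
\omega_j(x)=\frac1{d(x)}\inf_{\deg P\le j}\fint_{B(x,d(x)/8)}|\psi-P|,\qquad
b=\omega_k+\sum_{1\le j<k}\omega_j^{\tau/j}.
\]
For $n-1<\lambda<n$, we let
\[
Kf(x)=\int_\Omega K(x,y)f(y)\frac{dy}{d(y)^n},\qquad
K(x,y)=\Big(\frac{d(x)d(y)}{|x-y|^2+d(x)^2+d(y)^2}\Big)^{\lambda}.
\]

\begin{theorem}\label{th:pt}
Let $\psi$ be any defining function, with constant $M$. If $v\le Md$ and $0<\tau\le n$, then
\[
d^{\,j}|\nabla^{j+1}v|\le C\,(Kb)^{\theta_j}\quad\text{in }\Omega\qquad(j\ge1),
\]
where $C$ depends only on $n$, $\tau$, $\lambda$, $j$ and $M$.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} is optimal. For every triple $(n,s,p)$ that it excludes, section \ref{s:opt} gives a counterexample with $v/d$ bounded. It also shows that the bound on $v/d$ cannot be omitted from (ii). This bound holds, for example, if $B(a,t)\setminus\Omega$ contains a ball of radius $ct$ for all $a\in\pa\Omega$ and all small $t$.
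\end{remark}

\begin{remark}
The theorem of \cite{K1,K2,K3} is the case $p=\infty$, $s=2+\alpha$. For finite $p$, domains of class $X^{s,p}$ can be very irregular. Any bounded domain with $\int_\Omega d^{-\tau p}<\infty$ is of this class, as one sees by taking for $\psi$ a regularized distance. For suitable $s$ and $p$, this allows slits, fractal boundaries and infinitely many holes.
\end{remark}

\begin{remark}
Smooth boundaries are treated in \cite{ACF,Ma,MT}. For expansions and Schauder theory in H\"older classes, see \cite{HJ,HX}; for leading asymptotics in singular domains, see \cite{HS}. For Jordan domains with $(s-1)p>2$, the Sobolev regularity of the Riemann map, from which that of $v$ can be deduced, is studied in \cite{APS}. The case $n=s=p=2$ is closely related to the theory of Weil--Petersson curves \cite{Bi}, and Theorem \ref{th:pt} is in the spirit of the estimates of the Schwarzian derivative in \cite{BJ}. We know of no earlier result of this type for general plane domains, nor for $n\ge3$ and $p<\infty$.
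\end{remark}

As in \cite{K1}, we study a renormalized unknown. It is $w=\log(v/r)$, where $r$ is an approximate solution built from $\psi$. For any smooth $r>0$ and $w$, one has
\begin{equation}\label{eq:id}
1+E(re^w)=e^{2w}\Big[1+E(r)+\tfrac{n-2}{n}r^2|\nabla w|^2-\tfrac2n(L+n)w\Big],
\end{equation}
where
\[
L=r^2\Delta-(n-2)\,r\nabla r\cdot\nabla-n .
\]
Our unknown therefore satisfies
\begin{equation}\label{eq:w}
Lw=\tfrac n2E(r)+\tfrac{n-2}{2}r^2|\nabla w|^2+\tfrac n2(1-2w-e^{-2w}).
\end{equation}
Where $Kb$ is small, $\Omega$ looks like a half-space, and a variant of $Kb$ is a super-solution for $L$. Elsewhere, interior estimates suffice. No boundary coordinates are needed.

Section 2 reduces Theorems \ref{th:main} and \ref{th:pt} to five statements, proved in sections 3 to 7. Theorem \ref{th:lip} is proved in section 8.

\section{Synopsis of proof}

We write $f\asymp g$ if $f/g$ lies between two positive constants. A smooth function $r$ on $\Omega$ is \emph{admissible} if $r\asymp d$ and $|\nabla^mr|\le C_md^{1-m}$ for all $m$. The space $d^\tau L^p$ has the norm $\|d^{-\tau}f\|_{L^p(\Omega)}$. We fix a defining function $\psi$, and denote by $\bar b(x)$ the mean of $b$ on $B(x,d(x)/32)$. Both $b$ and $\bar b$ are bounded.

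We begin by smoothing $\psi$.

\begin{theorem}\label{th:reg}
There is an admissible $\rho$ such that the tensors $\xi_j=\rho^j\nabla^{j+1}\rho$ satisfy $|\xi_j|\le C_j\bar b^{\,\theta_j}$ for $j\ge1$. If $\psi\in X^{s,p}$, then $b$ and $\bar b$ belong to $d^\tau L^p$.
\end{theorem}

Fix $c_0>0$ such that $\rho\ge2c_0d$, and let $\Omega'=\{|\nabla\rho|>c_0\}$. An algebraic iteration turns $\rho$ into an approximate solution.

\begin{theorem}\label{th:app}
There are an admissible $r$ and a smooth $G$ such that $E(r)=G$ on $\Omega'$ and, on $\Omega$, for $j\ge1$ and $m\ge0$,
\begin{equation}\label{eq:app}
d^{\,j}|\nabla^{j+1}r|\le C_j\bar b^{\,\theta_j},\qquad
d^{\,n+m}|\nabla^m(\rho^{-n}G)|\le C_m\bar b^{\,\theta_{n+m}}.
\end{equation}
\end{theorem}

The central step is a comparison between $v$ and $r$.

\begin{theorem}\label{th:comp}
Let $f\ge b$ be such that $F=Kf$ is finite and
\begin{equation}\label{eq:hyp}
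d^m|\nabla^mG|\le C_mF\quad(m\ge0),\qquad v\le Cd\,(1+F)^{\theta_1}.
\end{equation}
Then, for $j\ge1$,
\begin{equation}\label{eq:goal}
d^{\,j}|\nabla^{j+1}v|\le C_jF^{\theta_j}.
\end{equation}
\end{theorem}

If $\tau\le n$, \eqref{eq:app} gives $d^m|\nabla^mG|\le C_m\bar b\le C_m'Kb$. Theorem \ref{th:pt} is therefore the case $f=b$.

It remains to obtain \eqref{eq:goal} with $F\in d^\tau L^p$.

\begin{theorem}\label{th:Lp}
Let $\psi\in X^{s,p}$.
\begin{itemize}
\item[(a)] If $\tau p\ge n$, then $v\le Cd$.
\item[(b)] If $\tau<n+1/p$ and $\lambda$ is close to $n$, then $K$ is bounded on $d^\tau L^p$. Moreover $G\in d^\tau L^p$, and $d^m|\nabla^mG|\le C_mK(b+|G|)$ for all $m\ge0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:plane}
Let $n=2$ and $\psi\in X^{s,p}$.
\begin{itemize}
\item[(a)] If $\tau p<2$, there is a nonnegative $h\in d^\tau L^p$ such that $v\le Cd\,(1+Kh)^{\theta_1}$.
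\item[(b)] If $\tau\ge2+1/p$, and $\tau$ is not an integer when $p=\infty$, then \eqref{eq:goal} holds for $1\le j\le k$, with some $F\in d^\tau L^p$.
\end{itemize}
\end{theorem}

We can now prove Theorem \ref{th:main}. If $\tau<n+1/p$, apply Theorem \ref{th:comp} to $f=b+|G|+h$, where $h=0$ if $v/d$ is bounded. Otherwise, use Theorem \ref{th:plane}(b). In both cases, \eqref{eq:goal} holds for $j\le k$ with $F\in d^\tau L^p$. Hence
\[
\nabla^{j+1}v\in L^{p\tau/j}\quad(1\le j<k),\qquad d^{\,k+1-s}\nabla^{k+1}v\in L^p .
\]
By \eqref{eq:int} below, $|\nabla v|\le Cv/d\le C(1+F)\in L^p$. Finally, every smooth $g$ satisfies
\begin{equation}\label{eq:S}
[g]_{s,p}\le C\|d^{\,k+1-s}\nabla^{k+1}g\|_{L^p},
\end{equation}
as one sees by integrating $\nabla^{k+1}g$ along the segment $[x,y]$ and using Fubini's theorem. Thus $v\in X^{s,p}$.

\section{Scaled interior estimates}

\subsection{Bounds on $v$ and $K$}
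Recall \cite{BF,LN} that $v$ increases with the domain. It vanishes on $\pa\Omega$ if $\Omega$ is smooth, and in general it is the limit of the radii of a smooth exhaustion. The radius of $B(a,R)$ is $(R^2-|x-a|^2)/2R$, and the opposite of this function solves $E=0$ outside the ball. Comparison with these functions gives $d/2\le v\le\operatorname{diam}\Omega$, as well as the last statement of Remark 1. Furthermore,
\begin{equation}\label{eq:int}
|\nabla^m\log v|\le C_md^{-m}\qquad(m\ge1).
\end{equation}
By interior regularity for \eqref{eq:u}, it suffices to check this for $m=1$. If $n\ge3$, apply Harnack's inequality and the gradient estimate to $U=v^{1-n/2}$, which satisfies $0\le\Delta U\le Cd^{-2}U$. If $n=2$, then $|\nabla\log v(x)|=|g''(x)/g'(x)|$, where $g$ is a local inverse of a universal covering map by the unit disc, with $g(x)=0$. Since $g$ is univalent on $B(x,d(x))$, Bieberbach's inequality bounds this by $4/d(x)$.

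Let $N_R(x)=\{y\in\Omega:|y-x|\le Rd(x),\ d(y)\ge d(x)/R\}$, so that $B_x\subset N_2(x)$. The form of the kernel gives, for $f\ge0$,
\begin{equation}\label{eq:har}
\fint_{B_x}f\le CKf(x),\qquad\sup_{N_R(x)}Kf\le C_RKf(x).
\end{equation}

\subsection{Proof of Theorem \ref{th:reg}}
Let $d_*$ be the regularized distance of \cite[Ch.~VI]{St}, which is admissible. Let $\eta\in C_c^\infty(B(0,1))$ have integral $1$ and vanishing moments of orders $1,\dots,k$. Put
\[
\rho(x)=\int\psi\big(x-\ep d_*(x)z\big)\,\eta(z)\,dz .
\]
Since $|\rho-\psi|\le C\ep d$, we may fix $\ep$ so that $\rho\asymp d$ and $\ep d_*\le d/32$. The map $\psi\mapsto\rho$ reproduces polynomials of degree at most $k$, and the $x$-derivatives of order $m$ of its kernel are $O(d^{-n-m})$. Therefore, whenever $\deg P\le\min(j,k)$,
\[
d(x)^j|\nabla^{j+1}\rho(x)|\le\frac{C_j}{d(x)}\fint_{B(x,d(x)/32)}|\psi-P| .
\]
Taking $P$ constant shows that $\rho$ is admissible. If $y\in B(x,d(x)/32)$, this ball lies in $B(y,d(y)/8)$, so that
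\begin{equation}\label{eq:xi}
|\xi_j(x)|\le C_j\,\omega_{\min(j,k)}(y)\le C_j\,b(y)^{\theta_j}\qquad(j\ge1).
\end{equation}
We raise this to the power $1/\theta_j$ and average in $y$, which gives the bound on $\xi_j$. Lastly, the Poincar\'e inequalities on the balls $B(x,d(x)/8)$ and Fubini's theorem give
\[
\|d^{-\tau}\omega_k\|_{L^p}\le C[\psi]_{s,p},\qquad
\|d^{-j}\omega_j\|_{L^{p\tau/j}}\le C\|\nabla^{j+1}\psi\|_{L^{p\tau/j}}\quad(j<k).
\]
Hence $b$, and with it $\bar b$, lies in $d^\tau L^p$ if $\psi\in X^{s,p}$.\qed

\subsection{Flat sequences}
Let $r$ be any admissible function. A sequence $(x_i)$ in $\Omega$ is \emph{flat for $r$} if $\sup_{N_R(x_i)}d|\nabla^2r|\to0$ for every $R$. For a function $g$ on $\Omega$, extended by zero, we write $g_i(z)=g(x_i+d(x_i)z)/d(x_i)$.

\begin{lemma}\label{l:flat}
Let $(x_i)$ be flat for $r$. Along a subsequence, $r_i\to r_\infty$ locally uniformly on $\RR^n$, and there is an affine function $\ell\le r_\infty$ such that $r_i\to\ell$ in $C^\infty_{\rm loc}$ on the half-space $H=\{\ell>0\}\ni0$. On $H$, $d_i\to\operatorname{dist}(\cdot,\pa H)$. In particular, $|\nabla\ell|=\lim r(x_i)/d(x_i)$, and every point of $\pa H$ is a limit of points of the rescaled boundaries.
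\end{lemma}

\begin{proof}
The functions $d_i$ and $r_i$ are uniformly Lipschitz on $\RR^n$, and we may assume that they converge. The limit $d_\infty$ is the distance to its zero set, $d_\infty(0)=1$, and $r_\infty\asymp d_\infty$. Let $H$ be the component of $\{d_\infty>0\}$ which contains $0$. On $H$, the convergence of $r_i$ is smooth, and the limit is an affine function $\ell$ by flatness. Since $\ell>0$ on $H$ and $\ell=0$ on $\pa H\ne\emptyset$, we have $H=\{\ell>0\}$. Outside $H$, $\ell\le0\le r_\infty$.
\end{proof}

The proof is unchanged if $\Omega$ and $r$ depend on $i$, with uniform constants. This is why the constant in Theorem \ref{th:pt} does not depend on the domain.

\section{Construction of an approximate solution}

We prove Theorem \ref{th:app} by adapting the iteration that Gover and Waldron \cite{GW} use for smooth hypersurfaces.

Let $\cA_0$ be the algebra of smooth functions of finitely many of the bounded tensors $\xi_0=\nabla\rho,\ \xi_1,\ \xi_2,\dots$ For $j\ge1$, let $\cA_j$ be the ideal generated by the products of components of $\xi_{j_1},\dots,\xi_{j_l}$ with $j_1+\dots+j_l\ge j$. Since $\theta_j$ is nondecreasing and subadditive in $j$, every element of $\cA_j$ is $O(\bar b^{\,\theta_j})$. From $\rho\nabla\xi_j=j\nabla\rho\otimes\xi_j+\xi_{j+1}$, we obtain
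\begin{equation}\label{eq:A}
w\in\cA_j\ \Longrightarrow\ \rho\nabla w-jw\nabla\rho\in\cA_{j+1}\qquad(j\ge0).
\end{equation}
In other words, $\nabla$ maps $\rho^{-j}\cA_j$ into $\rho^{-j-1}\cA_{j+1}$. If $r=\rho e^g$ with $g\in\cA_0$, it follows that $r$ is admissible and $\nabla^{j+1}r\in\rho^{-j}\cA_j$. If $G\in\cA_n$, then $\nabla^m(\rho^{-n}G)\in\rho^{-n-m}\cA_{n+m}$. These two facts give \eqref{eq:app}.

It therefore suffices to construct, for $j=1,\dots,n$, functions $r_j=\rho e^{g_j}$ with $g_j\in\cA_0$, such that $E(r_j)$ coincides on $\Omega'$ with some $G_j\in\cA_j$. All congruences below are between restrictions to $\Omega'$.

By \eqref{eq:A}, for $g\in\cA_0$,
\[
\nabla(\rho e^g)\equiv e^g\nabla\rho,\qquad E(\rho e^g)\equiv e^{2g}|\nabla\rho|^2-1\pmod{\cA_1}.
\]
We may thus take for $g_1$ a smooth function of $\nabla\rho$ which equals $-\log|\nabla\rho|$ when $|\nabla\rho|\ge c_0$.

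Suppose that $r_j$ has been found, with $1\le j<n$. Then $e^{2g_j}|\nabla\rho|^2\equiv1$ modulo $\cA_1$. For $w\in\cA_j$, we have, modulo $\cA_{j+1}$,
\[
\rho\nabla w\equiv jw\nabla\rho,\qquad\rho^2\Delta w\equiv j(j-1)|\nabla\rho|^2w .
\]
The operator $L$ associated with $r_j$ therefore satisfies $(L+n)w\equiv j(j+1-n)w$. Since $\cA_j\cA_j\subset\cA_{j+1}$, identity \eqref{eq:id} gives
\[
E(r_je^w)\equiv G_j+\tfrac2n(j+1)(n-j)\,w\pmod{\cA_{j+1}}.
\]
We take $w=-nG_j/[2(j+1)(n-j)]$ and $r_{j+1}=r_je^w$. The theorem follows, with $r=r_n$ and $G=G_n$.\qed

\section{Super-solutions and comparison}

We prove Theorem \ref{th:comp}. Let $w=\log(v/r)$ and $\ell_x(y)=r(x)+\nabla r(x)\cdot(y-x)$.

\begin{lemma}\label{l:eps}
For every $\ep>0$ there is $\ep_0>0$ with the following property. If $F(x)<\ep_0$, then $x\in\Omega'$,
\begin{equation}\label{eq:e1}
\big||\nabla r|^2-1\big|+|r\Delta r|+|w|\le\ep\quad\text{at }x,
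\end{equation}
and
\begin{equation}\label{eq:e2}
\ell_x(y)\le r(y)+\ep\,\frac{r(x)^2+|x-y|^2}{r(x)}\quad\text{for all }y\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that if $F(x_i)\to0$, the conclusions hold at $x_i$ along a subsequence. We have $\bar b\le CF$, so by \eqref{eq:har} the sequence is flat for both $\rho$ and $r$. Lemma \ref{l:flat}, applied to $\rho$, shows that $x_i\in\Omega'$ for large $i$. Hence $E(r)(x_i)=G(x_i)\to0$.

Now apply Lemma \ref{l:flat} to $r$. We find $|\nabla\ell|=1$, which takes care of the first two terms in \eqref{eq:e1}. In the rescaled variables, \eqref{eq:e2} holds outside a fixed large ball, because its left-hand side grows linearly. It holds inside this ball for large $i$, because $\ell\le r_\infty$.

By \eqref{eq:hyp} and \eqref{eq:int}, we may assume that $v_i$ converges smoothly on $H$ to a solution $v_\infty$, with $\ell/2\le v_\infty\le C\ell$. By \eqref{eq:id}, the quotient of two positive solutions has no interior maximum greater than $1$. Therefore,
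\[
v_\infty\ge\frac{R^2-|z-a|^2}{2R}\ \text{ if }\overline B(a,R)\subset H,\qquad
v_\infty\le\frac{|z-a|^2-R^2}{2R}\ \text{ if }\overline B(a,R)\cap\overline H=\emptyset .
\]
Letting these balls tend to the two half-spaces bounded by $\pa H$, we get $v_\infty=\ell$. Hence $w(x_i)\to0$.
\end{proof}

\subsection{The super-solution}
For $y\in\Omega$ and $\Lambda\ge1$, let
\[
t_y(x)=\frac{r(x)}{|x-y|^2+\Lambda^2r(y)^2}.
\]
Write $t=t_y$. Since $\nabla r\cdot(x-y)=r-\ell_x(y)$, differentiation in $x$ gives
\begin{align*}
r^2|\nabla\log t|^2&=|\nabla r|^2+4t\ell_x(y)-4\Lambda^2t^2r(y)^2,\\
(L+n)\log t&=r\Delta r-(n-1)|\nabla r|^2-2(n-2)t\ell_x(y)-4\Lambda^2t^2r(y)^2 .
\end{align*}
Consequently,
\begin{multline*}
t^{-\lambda}L(t^\lambda)=-n+\lambda(\lambda+1-n)|\nabla r|^2+\lambda r\Delta r\\
+2\lambda(2\lambda+2-n)\,t\ell_x(y)-4\lambda(\lambda+1)\Lambda^2t^2r(y)^2 .
\end{multline*}
Suppose that $F(x)<\ep_0$. Since $r(x)\le r(y)+C|x-y|$, \eqref{eq:e2} gives $t\ell_x(y)\le tr(y)+C\ep$. The coefficient $2\lambda+2-n$ is positive. Using \eqref{eq:e1}, and maximizing the resulting quadratic polynomial in $tr(y)$, we find
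\[
t^{-\lambda}L(t^\lambda)\le-(n-\lambda)(\lambda+1)+C\ep+C\Lambda^{-2},
\]
uniformly in $y$. At the same points, $r^{1/2}L(r^{-1/2})\le-\frac n2-\frac14+C\ep$.

Fix $\Lambda$ large. For $\kappa>0$, put
\[
Z(x)=\int_\Omega t_y(x)^\lambda\,d(y)^{\lambda-n}f(y)\,dy+\kappa\,r(x)^{-1/2}.
\]
The integral is comparable to $F$. It may be differentiated under the integral sign, since $r^m|\nabla^mt_y^\lambda|\le C_mt_y^\lambda$. There are therefore $\gamma>0$ and $C$, independent of $\kappa$ and of $\ep$ small, such that
\begin{equation}\label{eq:Z}
r|\nabla Z|\le CZ\ \text{ on }\Omega,\qquad LZ\le-\gamma Z\ \text{ on }\{F<\ep_0\}.
\end{equation}

\subsection{The bound on $w$}
Since $|w|\le C+|\log d|$, the quotient $|w|/Z$ tends to zero at $\pa\Omega$. It attains its maximum $A$ at some $x\in\Omega$. If $F(x)\ge\ep_0$, then \eqref{eq:hyp} and $v\ge d/2$ give $|w(x)|\le CF(x)$.

Suppose that $F(x)<\ep_0$. For a suitable sign, $\pm w-AZ$ has a zero maximum at $x$. By \eqref{eq:Z}, we have $r|\nabla w|\le C|w|$ and $\pm Lw\le-\gamma|w|$ at this point. Since $E(r)=G$ there, equation \eqref{eq:w} yields
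\[
\gamma|w(x)|\le C_1w(x)^2+CF(x),
\]
where $C_1$ does not depend on $\ep$. We fix $\ep\le\gamma/2C_1$. Then \eqref{eq:e1} again gives $|w(x)|\le CF(x)$.

In both cases, $A$ is bounded independently of $\kappa$. Letting $\kappa\to0$, we obtain $|w|\le CF$ on $\Omega$.

\subsection{Derivatives}
By \eqref{eq:har}, there is $\ep_1>0$ such that $F<\ep_0$ on $B_x$ whenever $F(x)<\ep_1$. On such a ball, $E(r)=G$, and all the $d^m\nabla^mw$ are bounded, by \eqref{eq:int}. The last two terms of \eqref{eq:w} may thus be written $a_1\cdot r\nabla w+a_0w$, where all the $d^m\nabla^ma_i$ are bounded. Interior Schauder estimates for the resulting linear equation, scaled to $B_x$, give $d^m|\nabla^mw|\le C_mF$ at $x$. Since $v=r+r(e^w-1)$, \eqref{eq:goal} at $x$ follows from \eqref{eq:app}.

Where $F\ge\ep_1$, \eqref{eq:int} and \eqref{eq:hyp} give directly
\[
d^{\,j}|\nabla^{j+1}v|\le Cv/d\le CF^{\theta_1}\le CF^{\theta_j}.
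\]
This proves Theorem \ref{th:comp}.\qed

\section{Weighted estimates}

We prove Theorem \ref{th:Lp}.

\subsection{The case $\tau p\ge n$}\label{s:super}
By H\"older's inequality,
\begin{equation}\label{eq:sup}
\bar b(x)\le Cd(x)^{\tau-n/p}\|d^{-\tau}b\|_{L^p(B_x)},
\end{equation}
which tends to zero with $d(x)$. Every sequence tending to $\pa\Omega$ is therefore flat for $\rho$. Thus $\rho\Delta\rho\to0$ at the boundary and, by Lemma \ref{l:flat}, $|\nabla\rho|>c_0$ near it.

It follows that, for $A$ large, $E(A\rho)>0$ outside a compact subset of $\Omega$ on which $A\rho\ge v$. Let $\tilde v\le v$ be the radius of a smooth, relatively compact subdomain. By \eqref{eq:id}, $\log(\tilde v/A\rho)$ has no positive maximum. Hence $\tilde v\le A\rho$, and (a) follows by exhaustion.

We also obtain a Hardy inequality. Let $0\le\nu<1$. Then
\[
\operatorname{div}(\rho^{1-\nu}\nabla\rho)=\rho^{-\nu}\big[(1-\nu)|\nabla\rho|^2+\rho\Delta\rho\big]\ge c\rho^{-\nu}
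\]
outside a compact set $\Sigma\subset\Omega$. Multiply by a locally Lipschitz function $g\ge0$, and integrate over $\{\rho>t\}$, with $t$ small. The boundary term is nonpositive, so that
\begin{equation}\label{eq:hardy}
\int_{\rho>t}g\rho^{-\nu}\le C\int_{\rho>t}\rho^{1-\nu}|\nabla g|+C\int_\Sigma g .
\end{equation}
Taking for $g$ a cut-off function, we find in particular
\begin{equation}\label{eq:vol}
\int_{\Omega\cap B(x,R)}d^{-\nu}\le CR^{n-\nu}\qquad(x\in\Omega,\ R\ge d(x)).
\end{equation}
For $\nu\le0$, \eqref{eq:vol} holds trivially in every domain.

\subsection{Boundedness of $K$}
Summing \eqref{eq:vol} over the radii $R=2^id(x)$, we get
\begin{equation}\label{eq:schur}
\int_\Omega K(x,y)\,d(y)^q\,dy\le Cd(x)^{n+q}
\end{equation}
for $-\lambda\le q<\lambda-n$. If $\tau p\ge n$, this extends to $-\lambda-1<q<\lambda-n$. In particular, $K(d^\mu)\le Cd^\mu$ for $n-\lambda\le\mu<\lambda$, which settles the case $p=\infty$.

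For $p<\infty$ and $f\ge0$, H\"older's inequality gives
\[
(Kf)^p\le Cd^{\mu(p-1)}K\big(f^pd^{-\mu(p-1)}\big).
\]
Multiply by $d^{-\tau p}$ and integrate. Since the kernel is symmetric, $K$ is bounded on $d^\tau L^p$ as soon as \eqref{eq:schur} holds for $q=\mu(p-1)-\tau p$.

If $\tau<n$, we take $\mu=\tau$ and $\lambda>\max(\tau,n-\tau)$, so that $q=-\tau$ is allowed. If $n\le\tau<n+1/p$, we take $\mu<\lambda$, both close to $n$. Then $q$ is close to $-n-(\tau-n)p\in(-n-1,-n]$, and lies in the extended range.

\subsection{Bounds on $G$}
Let $\Gamma=\rho^{-n}G$. Since $\tau<n+1$, \eqref{eq:app} gives $d^{n+m}|\nabla^m\Gamma|\le C_m\bar b$ for $m\ge1$. Hence $d^m|\nabla^mG|\le C_m(|G|+\bar b)$ and, by \eqref{eq:har},
\[
|G(x)|\le C\fint_{B_x}|G|+C\sup_{B_x}\bar b\le CK(b+|G|)(x).
\]
It remains to show that $G\in d^\tau L^p$. If $\tau\le n$, then $|G|\le C\bar b$. If $\tau>n$, apply \eqref{eq:hardy} with $g=|\Gamma|^p$ and $\nu=(\tau-n)p<1$. Young's inequality gives
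\[
\int_{\rho>t}|\Gamma|^p\rho^{-\nu}\le C\int_\Omega\rho^{p-\nu}|\nabla\Gamma|^p+C\le C\|d^{-\tau}\bar b\|^p_{L^p}+C .
\]
Since $|\Gamma|^p\rho^{-\nu}=|\rho^{-\tau}G|^p$, we conclude by letting $t\to0$.\qed

\section{The planar case}

We prove Theorem \ref{th:plane}.

\subsection{Thin boundaries}
Let $\tau p<2$. For $z\in\Omega$, let $\beta(z)$ be the infimum of $\big|\log(|z-a|/|a'-a|)\big|$ over distinct $a,a'\in\pa\Omega$ with $|z-a|=d(z)$. Beardon and Pommerenke \cite{BP} proved that
\[
v\le Cd\,(1+\beta).
\]
By Lemma \ref{l:flat} and \eqref{eq:har}, $\beta\le1$ wherever $Kb$ is small enough. Since $Kb\in d^\tau L^p$, the integral $I=\int_{\beta>1}d^{-\tau p}$ is finite. We claim that, for $T$ large,
\begin{equation}\label{eq:tail}
\int_{\beta>T}d^{-\tau p}\le Ce^{-(2-\tau p)T}I .
\end{equation}

Let $t$ be a power of $2$, and $S_t=\{\beta>T,\ t\le d<2t\}$. If $a$ is a boundary point nearest to some $z\in S_t$, the annulus $2te^{-T}<|y-a|<te^T$ contains $z$ and does not meet $\pa\Omega$. It therefore lies in $\Omega$. Choose a maximal $t$-separated family $a_1,\dots,a_N$ of such points. It is in fact $te^T$-separated, and the discs $B(a_i,3t)$ cover $S_t$.

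The annuli $te^T/20<|y-a_i|<te^T/10$ are disjoint, and $d\asymp te^T$ on them. For $y$ in one of them, any nearest boundary point $a$ is within $2te^{-T}$ of $a_i$. Any other boundary point is at distance at most $4te^{-T}$, or at least $te^T-2te^{-T}$, from $a$. Hence $\beta(y)>1$, and
\[
\int_{S_t}d^{-\tau p}\le CNt^{2-\tau p}\le Ce^{-(2-\tau p)T}\int_{\beta>1,\ d\asymp te^T}d^{-\tau p}.
\]
Summation over $t$ proves \eqref{eq:tail}.

Fix $A$ large. Let $h=(v/d)^{1/\theta_1}$ where $v>Ad$, and $h=0$ elsewhere. By \eqref{eq:tail}, $h\in d^\tau L^p$. By \eqref{eq:int}, $v/d$ varies by a bounded factor on $B_x$, so \eqref{eq:har} gives $v/d\le C(1+Kh)^{\theta_1}$. This proves (a).

\subsection{High regularity}
Part (b) follows the classical scheme of the Kellogg--Warschawski theorem; compare \cite{APS}. We use the following facts, due to Uspenski\u{\i} and Taibleson; see \cite{MR} and \cite[Ch.~V]{St}.

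\smallskip
(T) \emph{Let $\delta$ be the distance to a hyperplane or a circle, and let $\chi$ be smooth on one side of it and continuous up to it. Let $\sigma>1/p$, and let $m>\sigma-1/p$ be an integer. If $\delta^{m-\sigma}\nabla^m\chi\in L^p$, the boundary values of $\chi$ are in $B^{\sigma-1/p}_{p,p}$. The converse holds if $\chi$ is harmonic. Both statements are local.}
\smallskip

\emph{Step 1: the conformal map is bi-Lipschitz on the scale of $d$.}
Since $\tau p\ge3$, section \ref{s:super} applies, and \eqref{eq:sup} gives
\begin{equation}\label{eq:third}
|\xi_j|\le C_j\bar b^{1/\tau}\le C_jd^{1/3}\qquad(j\ge1).
\end{equation}
As $\rho$ has no critical point near $\pa\Omega$, the domain is finitely connected. By Lemma \ref{l:flat}, it has no isolated boundary point. By Koebe's theorem, there is a conformal map $\Phi$ onto $\Omega$ from a bounded domain $D$ whose boundary consists of finitely many disjoint circles. Let $\delta$ be the distance to $\pa D$. The radius $v_D$ of $D$ is in $C^\infty(\overline D)$, and $v_D\asymp\delta$ \cite[Prop.~3.1]{MT}. Moreover,
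\begin{equation}\label{eq:conf}
v\circ\Phi=|\Phi'|\,v_D .
\end{equation}

Near each circle $|\zeta-c|=R$, let $g=\big|\log(|\zeta-c|/R)\big|$. Then $\tilde g=g\circ\Phi^{-1}$ is positive and harmonic near $\pa\Omega$, and tends to zero there. By \eqref{eq:third}, $\pm\Delta(\rho\pm\rho^{5/4})>0$ near $\pa\Omega$. The maximum principle gives $\tilde g\asymp\rho$. Hence $d\circ\Phi\asymp\delta$ and, by \eqref{eq:conf}, $|\Phi'|\asymp1$.

\emph{Step 2: the boundary values of $\arg\Phi'$.}
In the situation of Lemma \ref{l:flat}, any limit of the $\tilde g_i$ is harmonic on $H$ and comparable to $\ell$, so it is a positive multiple of $\ell$. The angle between $\nabla\tilde g$ and $\nabla\rho$ therefore tends to zero at $\pa\Omega$. Since $g_\zeta=(\tilde g_z\circ\Phi)\Phi'$, the function
\[
\chi=\arg g_\zeta-\arg(\rho_z\circ\Phi)
\]
satisfies $\arg\Phi'-\chi\to0$ at each circle, for suitable branches. Both functions become single-valued after subtraction of the same multiple of $\arg(\zeta-c)$, which is smooth and harmonic there.

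By \eqref{eq:third}, $|\nabla\chi|\le C\delta^{-2/3}$. The harmonic function $\arg\Phi'$ thus has boundary values in $C^{1/3}$, and
\[
\pi_j:=\delta^j|\nabla^j\log\Phi'|\le C_j\delta^{1/3}\qquad(j\ge1).
\]

\emph{Step 3: iteration.}
For $1/p<\sigma\le\tau$, let $P(\sigma)$ be the statement that $\pi_j\in\delta^\sigma L^p$ for all $j>\sigma-1/p$. By Step 2, $P(1/p+1/6)$ holds. We show that $P(\sigma)$ implies $P(\sigma')$, where $\sigma'=\min(\tau,\sigma+1/3)$.

Fix an integer $m>3\tau^2$. By the chain rule, $\delta^m|\nabla^m\chi|$ is bounded, up to a constant, by $\delta^m$ plus a sum of products of factors $|\xi_j|\circ\Phi$ and $\pi_j$, with $j\ge1$. In each product the indices add up to $m$, and at least one factor is of the first kind. Every factor is $O(\delta^{1/3})$, so a product of at least $3\tau$ factors is $O(\delta^\tau)$. Any other product contains a factor of index $j>\tau$. If this factor is of the first kind, it is bounded by $C\bar b\circ\Phi\in\delta^\tau L^p$. If it is of the second kind, it lies in $\delta^\sigma L^p$, and another factor contributes $\delta^{1/3}$. Thus $\delta^{m-\sigma'}\nabla^m\chi\in L^p$. Applying (T) to $\chi$, and its converse to $\arg\Phi'$, we obtain $P(\sigma')$.

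After finitely many steps, we reach $P(\tau)$. Since $\tau$ is not an integer if $p=\infty$, we have $\pi_j\in\delta^\tau L^p$ for all $j\ge\tau$. In particular, $\log\Phi'$ is locally in $W^{\tau,p}\cap L^\infty$, up to $\pa D$. By \eqref{eq:GN}, the bounded function
\[
U=\delta^\tau+\sum_{j=1}^{k+1}\pi_j^{1/\theta_j}
\]
belongs to $\delta^\tau L^p$.

\emph{Step 4: return to $v$.}
Let $j\le k$, and differentiate $v=(|\Phi'|v_D)\circ\Phi^{-1}$ $j+1$ times. We find that $(d^{\,j}|\nabla^{j+1}v|)\circ\Phi$ is bounded by a sum of terms
\[
C\delta^{i-1}|\nabla^iv_D|\,\pi_{j_1}\cdots\pi_{j_l},\qquad i+j_1+\dots+j_l=j+1 .
\]
Since $v_D\le C\delta$, $\delta\le U^{1/\tau}$ and $\pi_{j_a}\le U^{\theta_{j_a}}$, each term is $O(U^{\theta_j})$. This proves (b), with $F=U\circ\Phi^{-1}$.\qed

\section{Lipschitz domains}

We prove Theorem \ref{th:lip}. By Remark 1, $v\asymp d$. Near a boundary point, write $\Omega=\{x_n>\varphi(x')\}$, with $\varphi$ Lipschitz.

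Suppose first that $\varphi\in B^{s-1/p}_{p,p}$. Let $o(x',t)$ be the infimum, over $\deg P\le k$, of the mean of $|\varphi-P|$ on $B(x',t)$. Since $k+1>s-1/p$, the description of Besov spaces by mean oscillations \cite{Do} gives, locally,
\[
\iint t^{-sp}\,o(x',t)^p\,dx'\,dt<\infty .
\]
For $\psi=x_n-\varphi(x')$, we have $\omega_k(x)\le Co(x',\psi)/\psi$, so that $\omega_k\in d^\tau L^p$ locally. By \eqref{eq:xi}, the regularization $\rho$ of $\psi$ satisfies $d^{\,k+1-s}\nabla^{k+1}\rho\in L^p$. Its lower derivatives are in $L^p$, by Hardy's inequality in the variable $x_n$. By \eqref{eq:S}, $\rho$ is therefore in $W^{s,p}$ near the boundary point. A partition of unity yields a defining function in $W^{s,p}(\Omega)$, which is in $X^{s,p}$ by \eqref{eq:GN}. Theorem \ref{th:main} gives $v\in W^{s,p}(\Omega)$.

Conversely, suppose that $v\in W^{s,p}(\Omega)$. Then $v$ is a defining function in $X^{s,p}$. By section 2, \eqref{eq:goal} holds for $j\le k$ with $F\in d^\tau L^p$. By \eqref{eq:int}, we may take $F$ bounded.

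We claim that $\pa_nv\ge c>0$ near the boundary point. Otherwise, rescaling along a sequence produces a solution $V$ on the epigraph $U$ of a Lipschitz function, such that $V\asymp\operatorname{dist}(\cdot,\pa U)$ and $\pa_nV(0)\le0$, where $0\in U$. By \eqref{eq:int}, the complete metric $V^{-2}|dx|^2$ has bounded curvature. Its Laplacian is the operator $L+n$ associated with $V$. For $t>0$, the function $w=\log(V(\cdot+te_n)/V)$ is bounded below, and
\[
(L+n)w=\tfrac{n-2}2V^2|\nabla w|^2+\tfrac n2(1-e^{-2w}).
\]
The Omori--Yau principle \cite{Y} provides a minimizing sequence for $w$ along which $V|\nabla w|\to0$ and $\liminf(L+n)w\ge0$. Hence $w\ge0$, and $\pa_nV\ge0$. Now $\pa_nV$ solves the linearized equation and is not identically zero. By the strong maximum principle it is positive, a contradiction.

We may thus define $Y(x',t)$ by $v(x',Y(x',t))=t$. The map $(x',t)\mapsto(x',Y)$ is bi-Lipschitz, $t\asymp d$, and $Y(x',0)=\varphi(x')$. By implicit differentiation, $t^k|\nabla^{k+1}Y|$ is bounded by a sum of products of factors $d^{\,j}|\nabla^{j+1}v|$ whose indices add up to $k$. It is therefore $O(F)$, and $t^{k+1-s}\nabla^{k+1}Y\in L^p$. By (T), $\varphi$ is locally in $B^{s-1/p}_{p,p}$.\qed

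\section{Optimality}\label{s:opt}

\subsection{The range of $s$ for $n\ge3$}
Let $\Omega$ be smooth, and equal to $\{R>1\}$ near some boundary point, where $R=(x_1^2+x_2^2)^{1/2}$. By \cite{ACF,Ma}, $v$ has an expansion in powers of $d$ and $\log d$, with smooth coefficients, which may be differentiated termwise:
\[
v=v_0+a\,d^{n+1}\log d+a_{n+1}d^{n+1}+\cdots,\qquad v_0=d+a_2d^2+\dots+a_nd^n .
\]
Here $v_0$ is determined locally by $E(v_0)=O(d^n)$, and $a=0$ if and only if $E(v_0)=O(d^{n+1})$. Since $d^{n+1}\log d\notin W^{n+1+1/p,p}$, the theorem fails for all $s\ge n+1+1/p$ if $a\not\equiv0$.

Suppose that $a=0$ on the cylinder. There, $v_0=R\,y(\log R)$, and we may write $y'=P(y)=1+c_1y+c_2y^2+\cdots$. The condition on $E(v_0)$ becomes
\[
yPP'-(n-2)yP-\tfrac{n-2}2y^2-\tfrac n2(P^2-1)=O(y^{n+1}).
\]
It gives $c_1=-\frac{n-2}{n-1}$, $c_2=-\frac1{2(n-1)^2}$ and, for $3\le j\le n-1$,
\[
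c_j=-(n-2)\Big(\frac1{n-j}-\frac1{n-1}\Big)c_{j-1}-\frac12\sum_{i=2}^{j-2}c_ic_{j-i}.
\]
By induction, $(-1)^jc_j<0$ for $2\le j\le n-1$. But the coefficient of $y^n$ gives $(n-2)c_{n-1}=0$, a contradiction.

\subsection{The exceptional cases in the plane}
Let $m\ge3$ be an integer. Let $D$ be a small smooth convex domain in the upper half-plane, whose boundary contains a real interval about $0$. Let $\Phi(\zeta)=\zeta+\zeta^m\log\zeta$ and $\Omega=\Phi(D)$. Near $0$, $\pa\Omega$ is the curve
\[
x=t+t^m\log|t|,\qquad y=\pi\min(t,0)^m ,
\]
which is a graph of class $W^{m,\infty}$. Thus $\Omega$ is of class $X^{m,\infty}$. From $v\circ\Phi=|\Phi'|v_D$ we find, with $z=x+iy$,
\[
v(z)=Q(x,y)+\big(my\operatorname{Re}z^{m-1}-\operatorname{Im}z^m\big)\log|z|+O(|z|^m),
\]
where $Q$ is a polynomial. The coefficient of $x^{m-3}y^3\log|z|$ is $-2\binom m3\ne0$. By Taylor's formula, $v\notin W^{m,\infty}(\Omega)$.

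\subsection{The bound on $v/d$ for $n\ge3$}
Let $s=2$ and $n/2<p<n$. For $i\ge1$, take $|x_i|=4^{-i}$, $R_i=4^{-i-1}$ and $0<t_i<R_i/2$. Let $\Omega$ be the unit ball minus the origin and the balls $\overline B(x_i,t_i)$. Using cut-offs on the disjoint balls $B(x_i,2R_i)$, we glue the functions $|x-x_i|-t_i$ to $|x|(1-|x|)$. This gives a defining function with
\[
\int_\Omega|\nabla^2\psi|^p\le C+C\sum R_i^{n-p}<\infty,
\]
whatever the $t_i$.

On the shell $A_i=\{t_i<|x-x_i|<R_i\}$, $v$ vanishes on the inner sphere and dominates the radius of $A_i$. Since points are removable for $n\ge3$ \cite{LN}, this radius tends to that of $B(x_i,R_i)$ as $t_i\to0$. The norm of $v$ in $C^{2-n/p}(\overline{A_i})$ therefore tends to infinity, uniformly with respect to the other $t_j$. The embedding of $W^{2,p}(A_i)$ into this space is uniform in $t_i$. We may thus choose the $t_i$ so that $\|v\|_{W^{2,p}(A_i)}\ge i$, and then $v\notin X^{2,p}$.

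\section{Perspectives}

Theorem \ref{th:pt} is not tied to $L^p$ norms: it transfers from $b$ to the derivatives of $v$ any size condition which is preserved by $K$. For $n\ge3$ and $s\ge n+1+1/p$, we have shown that Theorem \ref{th:main} fails in general, but we have not determined the domains for which its conclusion survives. It is natural to ask whether the coefficient $a$ of section \ref{s:opt} is the only obstruction in the Sobolev scale.

\begin{thebibliography}{99}
\bibitem{ACF} L. Andersson, P. T. Chru\'sciel, H. Friedrich, On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations, Comm. Math. Phys. 149 (1992) 587--612.
\bibitem{APS} K. Astala, M. Prats, E. Saksman, Global smoothness of quasiconformal mappings in the Triebel--Lizorkin scale, arXiv:1901.07844.
\bibitem{BF} C. Bandle, M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{(n+2)/(n-2)}$, SIAM Rev. 38 (1996) 191--238.
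\bibitem{BP} A. F. Beardon, Ch. Pommerenke, The Poincar\'e metric of plane domains, J. London Math. Soc. 18 (1978) 475--483.
\bibitem{Bi} C. J. Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, Ann. of Math. 202 (2025).
\bibitem{BJ} C. J. Bishop, P. W. Jones, Harmonic measure, $L^2$ estimates and the Schwarzian derivative, J. Anal. Math. 62 (1994) 77--113.
\bibitem{BM} H. Brezis, P. Mironescu, Gagliardo--Nirenberg inequalities and non-inequalities: the full story, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018) 1355--1376.
\bibitem{Do} J. R. Dorronsoro, Mean oscillation and Besov spaces, Canad. Math. Bull. 28 (1985) 474--480.
\bibitem{Dy} B. Dyda, On comparability of integral forms, J. Math. Anal. Appl. 318 (2006) 564--577.
\bibitem{GW} A. R. Gover, A. Waldron, Conformal hypersurface geometry via a boundary Loewner--Nirenberg--Yamabe problem, Comm. Anal. Geom. 29 (2021).
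\bibitem{HJ} Q. Han, X. Jiang, The convergence of boundary expansions and the analyticity of minimal surfaces in the hyperbolic space, arXiv:1801.08348.
\bibitem{HS} Q. Han, W. Shen, Boundary behaviors for Liouville's equation in planar singular domains, arXiv:1511.01149; The Loewner--Nirenberg problem in singular domains, arXiv:1511.01146.
\bibitem{HX} Q. Han, J. Xie, Optimal boundary regularity for uniformly degenerate elliptic equations, arXiv:2411.16418.
\bibitem{K1} S. Kichenassamy, R\'egularit\'e du rayon hyperbolique, C. R. Math. Acad. Sci. Paris 338 (2004) 13--18; arXiv:2507.03717.
\bibitem{K2} S. Kichenassamy, Boundary blow-up and degenerate equations, J. Funct. Anal. 215 (2004) 271--289.
\bibitem{K3} S. Kichenassamy, Boundary behavior in the Loewner--Nirenberg problem, J. Funct. Anal. 222 (2005) 98--113.
\bibitem{LN} C. Loewner, L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in: Contributions to Analysis, Academic Press, 1974, 245--272.
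\bibitem{Ma} R. Mazzeo, Regularity for the singular Yamabe problem, Indiana Univ. Math. J. 40 (1991) 1277--1299.
\bibitem{MT} R. Mazzeo, M. Taylor, Curvature and uniformization, Israel J. Math. 130 (2002); arXiv:math/0105016.
\bibitem{MR} P. Mironescu, E. Russ, Traces of weighted Sobolev spaces. Old and new, Nonlinear Anal. 119 (2015) 354--381.
\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.
\bibitem{Y} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, Comm. Pure Appl. Math. 28 (1975) 201--228.
\end{thebibliography}

\end{document}
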